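\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb,mathtools}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\prob}{\operatorname{P}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sel}{\operatorname{sel}}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fA}{\mathfrak A}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[The Minimum of the Brownian Sheet]
{The Complexity of Approximating\\ the Minimum of the Brownian Sheet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many adaptively chosen point evaluations are needed to
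minimize a Brownian sheet on $[0,1]^d$. For every $d\geq2$, the least expected
number of evaluations that gives an $L_p$ error $\eps$ is of order
$p\,d\log^2(1/\eps)$ as $\eps\to0$, with absolute constants in the upper and
in the lower bound. Uniformly in $d$ and $\eps$, this number is at most
$(p\,d\log(1/\eps))^{C\log d}$, so there is no curse of dimensionality.
The order $\log d$ of the exponent cannot be improved.
\end{abstract}

\maketitle

%-------------------------------------------------------------------
\section{Introduction}\label{sec:intro}

Let $W$ be a Brownian sheet on $[0,1]^d$, that is, the continuous centered
Gaussian field with covariance $\prod_{i=1}^d\min(s_i,t_i)$. We consider the
problem of finding a point at which $W$ is close to
\begin{align*}
	M=\min_{t\in[0,1]^d}W(t).
\end{align*}
An algorithm sees only finitely many values of $W$. It may use the values
seen so far to select the next point and to decide when to stop. We ask for
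the least expected number of evaluations that makes the $L_p$-norm of the
residual error at most $\eps$, as a function of both $\eps$ and $d$.

The question belongs to the average-case analysis of global optimization.
On convex and symmetric function classes adaption is essentially useless in
the worst case \cite[Chap.~1.3]{Novak}, and one turns to random functions to
explain the success of adaptive methods. The law of $W$, the Wiener sheet
measure, is the classical model for functions of several variables in
information-based complexity, see \cite{Woz,Ritter2000,NW}. Under this measure,
integration and recovery of functions require a number of evaluations that
grows like a power of $1/\eps$.

Optimization has been analyzed mainly for $d=1$, where $W$ is a Brownian
motion. Ritter \cite{Ritter1990} showed that the best nonadaptive algorithms
with $n$ evaluations have an error of order $n^{-1/2}$. Calvin, Hefter, and
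Herzwurm \cite{CHH} proved that adaptive algorithms achieve every polynomial
rate in $L_p$, see \cite{HH} for an application to stochastic differential
equations. Grill, Valko, and Munos \cite{GVM} then showed that
$O(\log^2(1/\eps))$ evaluations on average give an error of at most $\eps$
with probability $1-\eps$. A lower bound of order
$\log(1/\eps)\log\log(1/\eps)$ is due to Calvin \cite{Calvin}.

For several variables, superpolynomial convergence is known for Gaussian
fields with smooth paths and a nondegenerate optimum \cite{FSZ}. This does not
cover the Brownian sheet, for which we know of no earlier superpolynomial
rate and of no bound with an explicit dependence on $d$. The univariate methods
suggest a pessimistic answer. To exclude a hidden dip with confidence
$1-\eps$, they divide an interval into about $\log(1/\eps)$ pieces on each of
about $\log(1/\eps)$ scales. Doing the same with cubes leads to
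$\log^{d+1}(1/\eps)$ evaluations.

We show that the dimension does not enter the exponent. For every $d\geq2$
the complexity is of order $p\,d\log^2(1/\eps)$ as $\eps\to0$. Thus
minimizing a function of $d$ variables is asymptotically no more expensive
than $d$ runs of the univariate method. We also give a bound for all $d$ and
$\eps$ simultaneously, which is quasi-polynomial in $d$ and $\log(1/\eps)$,
and we prove that no polynomial bound of this kind exists. Both lower bounds
remain valid for algorithms that may evaluate arbitrary linear functionals.
Finally, with a fixed number $n$ of evaluations, as in \cite{CHH}, the error
is exponentially small in a power of $n$ in every dimension.

\bigskip
Several ingredients have a history. Sparse grids go back to Smolyak
\cite{Smolyak}, see also \cite{BG}, and Novak and Ritter \cite{NR} used them
for global optimization. Truncation by the order of interaction is standard
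for anchored decompositions \cite{KSWW}. That the Brownian sheet is nearly
additive on small scales is a basic tool in the study of its level sets
\cite{DW}. Our line search is a breadth-first variant of the method of
\cite{GVM}, and its cost is governed by the integral functional that appears in
\cite{CHH}. Lower tails of the maximum of the sheet were studied in
\cite{CKS,LS}. Isolating a minimizer by a Cameron--Martin shift is familiar
from uniqueness proofs such as the one in \cite{KP}.

\bigskip
Section~\ref{sec:algo} contains the algorithm and the three theorems.
Sections~\ref{sec:det} and~\ref{sec:prob} prepare the upper bounds, which are
proved in Section~\ref{sec:upper}. The lower bounds are proved in
Section~\ref{sec:lower}.

%-------------------------------------------------------------------
\section{Algorithm and Main Results}\label{sec:algo}

Let $F$ be the set of continuous functions $f\colon[0,1]^d\to\R$ that vanish
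whenever one coordinate is zero. An algorithm evaluates $f\in F$ at points
that depend measurably on the earlier values, and after each evaluation it
decides in the same way whether to stop. After $\nu$ evaluations it returns a
point $\hat t\in[0,1]^d$. We put
\begin{align*}
	n_p(\eps,d)=\inf\left\{\E\nu:\ \big(\E(W(\hat t)-M)^p\big)^{1/p}\leq\eps\right\},
\end{align*}
where the infimum is over all algorithms. Throughout, $d\geq2$, $p\geq1$,
$0<\eps\leq1/e$, and $L=\log(1/\eps)$. The letters $c$ and $C$ denote positive
absolute constants that may change from line to line. We write
$\vol(t)=t_1\cdots t_d$, and $t[i,s]$ is the point $t$ with its $i$-th
coordinate replaced by $s$.

\bigskip
The algorithm uses the parameters
\begin{align*}
	K=\lceil c_0\,p\log(pd/\eps)\rceil,\qquad
	\Lambda=\sqrt{c_1\,(K+d\log(dK))},\qquad
	\Gamma=\sqrt d\,\Lambda.
\end{align*}
Here $c_0$, $c_1$, and the constant $c_2$ below are sufficiently large
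absolute constants, of which $c_0$ is chosen last. In particular,
\begin{align}\label{eq:K}
	2^{-K/4}\leq\eps/4\qquad\text{and}\qquad d\Lambda2^{-K/2}\leq\eps/4.
\end{align}
The search takes place on the grid $G=D\cap2^{-K}\Z^d$, where $D=[0,1]^d$.
Only for Theorem~\ref{thm:fixed} do we also need $D=[1/2,1]^d$. All choices
below are among finitely many objects, and ties are broken by a fixed rule.
The algorithm maintains a set $T\subseteq G$ of candidates together with an
accuracy $\eta$, and it is built from the following procedures.

\smallskip
\emph{Selection.} For $g\colon G\to\R\cup\{\infty\}$ with $\min g<\infty$ let
\begin{align*}
	\sel(g,\eta)=\{t\in G:\ g(t)\leq\min g+\eta/2\}.
\end{align*}

\emph{Covering.} For $\eta\leq1/4$ let $h=h(\eta)$ be the smallest integer
power of two with $h\geq\eta^{9/5}$. An \emph{$\eta$-cube} is a set
$Q=a+[0,h]^d\subseteq D$ with $a\in(h/4)\Z^d$. Given $T\subseteq G$, choose a
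maximal subset of $T$ whose points have mutual $\ell_\infty$-distance greater
than $h/4$. For each of its points choose an $\eta$-cube that contains all
points of $D$ within distance $h/4$. The resulting set $\cQ(T,\eta)$ of cubes
covers $T$.

\smallskip
\emph{Line search.} Let $Q=a+[0,h]^d$ be an $\eta$-cube, $1\leq i\leq d$, and
$\tau>0$. Put
\begin{align}\label{eq:line}
	J=[a_i,a_i+h],\qquad \varphi(s)=f(a[i,s]),\qquad v=\prod_{j\neq i}a_j.
\end{align}
Initially the four quarters of $J$ are active. Suppose that the active
intervals have length $x$, and let $\omega=\Lambda\sqrt{vx}$. Evaluate
$\varphi$ at their left endpoints, and let $y$ be the smallest of these values.
If $\omega>\tau$, retain the intervals whose left endpoint has a value of at
most $y+2\tau+\omega$, declare their halves to be the new active intervals, and
repeat. If $\omega\leq\tau$, stop. For $s\in J$ let $\hat\varphi_{Q,i}(s)$ be the
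smallest value at the left endpoint of an active interval containing $s$, with
$\min\emptyset=\infty$.

\smallskip
\emph{Refinement step.} Given $(T,\eta)$, put
\begin{align*}
	\eta'=\eta^{6/5},\qquad\tau=\frac{\eta'}{4(d+1)}.
\end{align*}
Perform the $d$ line searches in each cube $Q=a+[0,h]^d$ of $\cQ(T,\eta)$, and let
\begin{align*}
	g_Q(t)=\sum_{i=1}^d\hat\varphi_{Q,i}(t_i)-(d-1)f(a),\qquad t\in Q\cap G.
\end{align*}
Let $g(t)$ be the minimum of $g_Q(t)$ over those of these cubes that contain $t$.
The step returns $(T',\eta')$ with $T'=\sel(g,\eta')$.

\smallskip
\emph{Sparse grids.} Let $I_l$ be piecewise linear interpolation at the
points of $2^{-l}\Z\cap[0,1]$, and $I_{-1}=0$. For $l\in\N_0^d$ put
$\Delta_l=\bigotimes_{j=1}^d(I_{l_j}-I_{l_j-1})$, and let $\|l\|_0$ be the
number of nonzero entries of $l$. We define
\begin{align*}
	U_{m,r}=\sum_{\|l\|_1\leq m,\ \|l\|_0\leq r}\Delta_l,\qquad
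	\sigma_{m,r}^2=\sup_{t\in[0,1]^d}\Var\big(W(t)-U_{m,r}W(t)\big).
\end{align*}

The complete algorithm starts with an \emph{initial phase}, which applies the
selection to one or two interpolants $U_{m,r}f$. Its parameters are given in
Section~\ref{sec:upper}. It yields a pair $(T,\eta)$ with a deterministic $\eta$ such that
\begin{align}\label{eq:small}
	\eta\leq d^{-c_2}\qquad\text{and}\qquad12\,d^2\,\Gamma\,\eta^{3/5}\leq1.
\end{align}
Refinement steps are performed as long as $\eta>\eps/4$. We call $\eta$
\emph{admissible} if it satisfies \eqref{eq:small} and $\eta>\eps/4$, so that
every refinement step starts from an admissible $\eta$. At the end, $f$ is
evaluated at one point of $T$. This point is returned if the value is negative,
and otherwise $0$ is returned. If the number of evaluations is about to exceed
a prescribed \emph{cutoff}, the algorithm stops and returns $0$. Thus
$f(\hat t)\leq0$ in all cases.

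\begin{thm}\label{thm:main}
	There are absolute constants $c,C>0$ with the following property. For all
	$d\geq2$ and $p\geq1$ there exists $\eps_0>0$ such that
	\begin{align*}
		c\cdot p\,d\log^2(1/\eps)\leq n_p(\eps,d)\leq C\cdot p\,d\log^2(1/\eps)
	\end{align*}
	for all $0<\eps\leq\eps_0$.
\end{thm}

\begin{thm}\label{thm:dim}
	There are absolute constants $c,C,d_0>0$ such that
	\begin{align*}
		n_p(\eps,d)\leq\big(p\,d\log(1/\eps)\big)^{C\log d}
	\end{align*}
	for all $d\geq2$, $p\geq1$, and $0<\eps\leq1/e$, and
	\begin{align*}
		n_p(\eps,d)\geq\big(d\log(1/\eps)\big)^{c\log d}
	\end{align*}
	for all $d\geq d_0$, $p\geq1$, and $\eps$ with
	$d^2\leq\log(1/\eps)\leq e^{\sqrt d}$.
\end{thm}

\begin{thm}\label{thm:fixed}
	For all $d\geq2$ and $p\geq1$ there exists $\gamma>0$ such that, for all
	sufficiently large $n$, some algorithm with $\nu\leq n$ on every path satisfies
	\begin{align*}
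		\big(\E(W(\hat t)-M)^p\big)^{1/p}\leq\exp\big(-\gamma\, n^{1/(2d+3)}\big).
	\end{align*}
\end{thm}

\begin{rem}
	The lower bounds in Theorems~\ref{thm:main} and~\ref{thm:dim} hold even if
	the algorithm may evaluate adaptively chosen continuous linear functionals
	on $C([0,1]^d)$. We do not know whether the lower bound of
	Theorem~\ref{thm:dim} extends to $\log(1/\eps)<d^2$. We also do not know the
	best exponent of $n$ in Theorem~\ref{thm:fixed}. By Theorem~\ref{thm:main} it
	is at most $1/2$.
\end{rem}

\begin{rem}
	Only evaluations of $W$ are counted. The initial phase requires the
	minimization of a known interpolant in $d$ variables, and we do not claim
	that this takes quasi-polynomially many arithmetic operations.
\end{rem}

The algorithm rests on three observations. On a cube of side $h$ the sheet
fluctuates by about $\sqrt h$, but it differs from a sum of $d$ univariate
functions only by about $h$. So $d$ line searches locate the minimum in the cube
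to an accuracy of about $h$. Next, the points whose values are within $\eta$ of
the minimum lie in a few cubes of side $\eta^{9/5}$, and the expected number of
these cubes is bounded independently of $d$. Alternating between these two
facts gives superlinear convergence. Finally, interactions of more than $r$
variables contribute a variance of at most $2^{-r}$ anywhere in the unit cube.
This makes the initial phase affordable in high dimension.

Section~\ref{sec:det} analyzes the algorithm on a set of favorable functions and
leads to Proposition~\ref{prop:det}. Section~\ref{sec:prob} bounds the measure of
this set and the random quantities that determine the cost, and leads to
Corollary~\ref{cor:prob}. We use without comment that a fixed power of $\eta$
absorbs fixed powers of $d$ and $\log(1/\eta)$ if $\eta\leq d^{-c_2}$ and $c_2$
is large.

%-------------------------------------------------------------------
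\section{Non-probabilistic Arguments}\label{sec:det}

Let $F_1$ be the set of $f\in F$ such that
\begin{align*}
	|f(t[i,s])-f(t[i,s'])|\leq\Lambda\Big(|I|\prod_{j\neq i}\max(t_j,2^{-K})\Big)^{1/2}
\end{align*}
for all $i$, all $t\in[0,1]^d$, all dyadic intervals $I\subseteq[0,1]$ of length
$|I|\geq2^{-K}$, and all $s,s'\in I$. Let $F_2$ be the set of $f\in F$ such that
\begin{align*}
	\Big|f(t)-\sum_{i=1}^df(a[i,t_i])+(d-1)f(a)\Big|\leq\Gamma d\,\|t-a\|_\infty
\end{align*}
for all $a,t\in G$ with $a\leq t$ componentwise. Let $F_3$ be the set of $f\in F$
with $\max_G|f-U_{m,r}f|\leq\Gamma\sigma_{m,r}$ for the at most two pairs $(m,r)$
of the initial phase. The favorable functions are the elements of
\begin{align*}
	F_*=F_1\cap F_2\cap F_3.
\end{align*}

Let $t^*$ be the first minimizer of $f$ on $G$, and $M^*=f(t^*)$. Rounding one
coordinate at a time, we see that
\begin{align}\label{eq:round}
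	M^*-\min_Df\leq d\Lambda2^{-K/2}\qquad\text{for }f\in F_1.
\end{align}
We put
\begin{align*}
	S(\eta)=\{t\in G:\ f(t)\leq M^*+\eta\},
\end{align*}
and we say that $T$ is \emph{$\eta$-localizing} if $t^*\in T\subseteq S(\eta)$.
Let $N(\eta)$ be the largest cardinality of a subset of $S(\eta)$ with mutual
$\ell_\infty$-distances greater than $h(\eta)/4$. If $T$ is $\eta$-localizing,
then $|\cQ(T,\eta)|\leq N(\eta)$.

\begin{lem}\label{lem:sel}
	If $g\geq f-\eta/4$ on $G$ and $g(t^*)\leq M^*+\eta/4$, then $\sel(g,\eta)$
	is $\eta$-localizing.
\end{lem}
\begin{proof}
	Since $\min g\geq M^*-\eta/4$, the point $t^*$ is selected. Every selected $t$
	satisfies $f(t)\leq g(t)+\eta/4\leq g(t^*)+3\eta/4\leq M^*+\eta$.
\end{proof}

\subsection{Cost of the Sparse Grids}
We will use the estimate
\begin{align}\label{eq:gen}
	\sum_{\|l\|_0\leq r}2^{-\|l\|_1/2}\leq\sum_{k=0}^r\binom dk3^k\leq(4d)^r.
\end{align}

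\begin{lem}\label{lem:grid-cost}
	The function $U_{m,r}f$ is determined by at most $2^{3m/2}(12d)^r$ values of
	$f$. The restriction of $U_{m,d}f$ to a cube of side $h\leq1$ is determined by
	at most $9^d(m+1)^d(1+2^mh)$ values of $f$.
\end{lem}
\begin{proof}
	If $\varphi(0)=0$, then $I_0\varphi(x)=x\varphi(1)$. For $l\geq1$, the function
	$(I_l-I_{l-1})\varphi$ is a combination of $2^{l-1}$ hat functions on the dyadic
	intervals of length $2^{1-l}$, and each coefficient involves three values of
	$\varphi$. Hence $\Delta_lf$ is a combination of at most $2^{\|l\|_1}$ product
	functions, and each coefficient involves at most $3^{\|l\|_0}$ values of $f$.
	The first claim follows from \eqref{eq:gen}, since
	$2^{\|l\|_1}\leq2^{3m/2}2^{-\|l\|_1/2}$ for $\|l\|_1\leq m$. On a cube of side $h$, at most
	$\prod_j(2+2^{l_j}h)\leq3^d(1+2^{\|l\|_1}h)$ of the product functions do not
	vanish identically. This gives the second claim.
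\end{proof}

\subsection{Cost of a Line Search}
For an admissible $\eta$, an $\eta$-cube $Q$, and $\tau$ as in the refinement
step, we use the notation \eqref{eq:line} and define
\begin{align*}
	A_{Q,i}=v\int_J\frac{\ds}{(\varphi(s)-\min_J\varphi+\tau)^2},\qquad
	A_Q=\sum_{i=1}^dA_{Q,i}.
\end{align*}

\begin{lem}\label{lem:line}
	Let $f\in F_1$ and let $\eta$ be admissible. The line search uses at most
	$4+72\Lambda^2A_{Q,i}$ evaluations, and $\hat\varphi_{Q,i}\geq\varphi-\tau$ on $J$.
	Moreover, $\hat\varphi_{Q,i}(s)\leq\varphi(s)+\tau$ for every $s\in J$ with
	\begin{align}\label{eq:nearmin}
		\varphi(s)\leq\varphi(s')+2\tau\qquad\text{for all }s'\in J\cap2^{-K}\Z.
	\end{align}
\end{lem}
\begin{proof}
	By \eqref{eq:small} we have $\tau/\Lambda\geq\tau/\Gamma\geq2\eta^{9/5}$. Hence all
	active intervals have length
	\begin{align*}
		x\geq\min\big(h/4,\ \tau^2/(2\Lambda^2)\big)\geq\eta^4\geq2^{-K}.
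	\end{align*}
	They are dyadic, their endpoints lie in $2^{-K}\Z$, and $\varphi$ oscillates
	by at most $\omega$ on each of them. For $v=0$ the last statement holds because
	$\varphi=0$. In particular, $\hat\varphi_{Q,i}\geq\varphi-\tau$.

	Suppose that $s$ satisfies \eqref{eq:nearmin} and lies in an active interval.
	The value at its left endpoint is at most $\varphi(s)+\omega\leq y+2\tau+\omega$,
	so the interval is retained. Thus $s$ lies in an active interval at all stages,
	and $\hat\varphi_{Q,i}(s)\leq\varphi(s)+\tau$.

	This applies to a minimizer of $\varphi$ on $J$, so that
	$y\leq\min_J\varphi+\omega$ at all stages. Put $z=\varphi-\min_J\varphi+\tau$.
	At a stage with $\omega>\tau$ we get $z\leq3\tau+3\omega\leq6\omega$ on every
	retained interval. The number of these intervals is therefore at most
	\begin{align*}
		\frac1x\int_J1_{\{z(s)\leq6\omega\}}\ds
		=\Lambda^2v\int_J\omega^{-2}\,1_{\{z(s)\leq6\omega\}}\ds.
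	\end{align*}
	Since $\omega^2$ is halved from one stage to the next, the last integrands sum
	to at most $72/z(s)^2$. Each retained interval causes one new evaluation.
\end{proof}

\subsection{Main Deterministic Result}

\begin{prop}\label{prop:det}
	Let $f\in F_*$, let $\eta$ be admissible, and let $T$ be $\eta$-localizing.
	Then the refinement step returns an $\eta'$-localizing set, and it uses at most
	\begin{align*}
		\sum_{Q\in\cQ(T,\eta)}\big(4d+72\Lambda^2A_Q\big)
	\end{align*}
	evaluations. Consequently, if the set produced by the initial phase is
	localizing for its accuracy and the cutoff is not reached, then
	$f(\hat t)-\min_Df\leq\eps/2$.
\end{prop}
\begin{proof}
	The cost bound follows from Lemma~\ref{lem:line}. By \eqref{eq:small},
	$\Gamma dh\leq2\Gamma d\eta^{9/5}\leq\tau$. Since $f\in F_2$, every $\eta$-cube
	$Q=a+[0,h]^d$ satisfies
	\begin{align}\label{eq:additive}
		\Big|f(t)-\sum_{i=1}^df(a[i,t_i])+(d-1)f(a)\Big|\leq\tau,\qquad t\in Q\cap G.
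	\end{align}
	Together with Lemma~\ref{lem:line} this gives $g\geq f-(d+1)\tau=f-\eta'/4$.

	Choose $Q\in\cQ(T,\eta)$ with $t^*\in Q$. For $s'\in J\cap2^{-K}\Z$ we have
	$f(t^*)\leq f(t^*[i,s'])$. Applying \eqref{eq:additive} to both points shows that
	$s=t^*_i$ satisfies \eqref{eq:nearmin}. Hence $g(t^*)\leq M^*+(d+1)\tau$, and
	Lemma~\ref{lem:sel} shows that $T'$ is $\eta'$-localizing. The last claim follows
	by induction from \eqref{eq:round} and \eqref{eq:K}.
\end{proof}

%-------------------------------------------------------------------
\section{Probabilistic Arguments}\label{sec:prob}

From now on $f=W$. We regard $W(t)$ as the white noise measure of the box $[0,t]$,
so that disjoint sets carry independent masses. We write $\prob(F_1)$ for
$\prob(W\in F_1)$, and similarly for other sets of functions.

\subsection{Lower Bound for $\prob(F_*)$}

\begin{lem}\label{lem:sup}
	For $0<u\leq1$ and $x\geq0$ we have
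	\begin{align*}
		\prob\Big(\sup_{\vol(t)\leq u}|W(t)|>C\sqrt{ud\log(d/u)}+x\Big)\leq e^{-x^2/(2u)}.
	\end{align*}
\end{lem}
\begin{proof}
	We have $\E(W(s)-W(t))^2\leq d\|s-t\|_\infty$. In the canonical metric the cube is
	thus covered by $(1+d/r^2)^d$ balls of radius $r$, and the set $\{\vol\leq u\}$
	has diameter at most $2\sqrt u$. Dudley's entropy bound \cite[Thm.~1.3.3]{AT} shows
	that the expected supremum is at most $C\sqrt{ud\log(d/u)}$. The Borell--TIS
	inequality \cite[Thm.~2.1.1]{AT} gives the claim, since all variances are at most $u$.
\end{proof}

\begin{lem}\label{lem:fav}
	We have $\prob(F_*)\geq1-4\cdot2^{-K}$.
\end{lem}
\begin{proof}
	Fix $i$, a dyadic interval $I$ with left endpoint $s_0$, and numbers
	$b_j\in\{2^{-k/d}:0\leq k\leq dK\}$ for $j\neq i$. By scaling, the supremum of
	$|W(t)-W(t[i,s_0])|$ over $t_i\in I$ and $t_j\leq b_j$ has the law of
	$(|I|\prod_{j\neq i}b_j)^{1/2}\|W\|_\infty$. For every $t$ we can choose
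	$b_j\geq t_j$ with $\prod_{j\neq i}b_j\leq2\prod_{j\neq i}\max(t_j,2^{-K})$. Hence
	\begin{align*}
		\prob(F_1^c)\leq d\,2^{K+1}(dK+1)^d\cdot\prob\big(\|W\|_\infty>\Lambda/\sqrt8\big)\leq2^{-K}
	\end{align*}
	by Lemma~\ref{lem:sup} with $u=1$, if $c_1$ is large.

	The expression in the definition of $F_2$ is the white noise measure of the set
	of $x\in[0,t]$ with $x_j>a_j$ for at least two indices $j$. Its variance is at most
	$d^2\|t-a\|_\infty^2$. Since $|G|\leq2^{2dK}$ and $\Gamma^2\geq c_1dK$, a union
	bound gives $\prob(F_2^c)\leq2^{-K}$. In the same way, $\prob(F_3^c)\leq2\cdot2^{-K}$.
\end{proof}

\subsection{Upper Bound on $\sigma_{m,r}$}

\begin{lem}\label{lem:sigma}
	For all $m,r\in\N$ we have
	\begin{align*}
		\sigma_{m,d}^2\leq\sum_{k>m}(k+1)^{d-1}2^{-k}\qquad\text{and}\qquad
		\sigma_{m,r}^2\leq2^{-r}+2^{-m/2}(4d)^r.
	\end{align*}
\end{lem}
\begin{proof}
	The series $W=\sum_l\Delta_lW$ is the L\'evy--Ciesielski expansion. Its terms are
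	independent, and $\Var\Delta_lW(t)=\prod_jw_{l_j}(t_j)$, where
	\begin{align*}
		w_0(x)=x^2,\qquad0\leq w_k(x)\leq2^{-k},\qquad\sum_{k\geq1}w_k(x)=x(1-x).
	\end{align*}
	This gives the first bound. The terms with $\|l\|_0>r$ have total variance at most
	\begin{align*}
		2^{-r}\sum_l2^{\|l\|_0}\prod_{j=1}^dw_{l_j}(t_j)
		=2^{-r}\prod_{j=1}^d\big(t_j^2+2t_j(1-t_j)\big)\leq2^{-r}.
	\end{align*}
	The terms with $\|l\|_0\leq r$ and $\|l\|_1>m$ are bounded by means of \eqref{eq:gen}.
\end{proof}

\subsection{Upper Bound on $A_Q$}

\begin{lem}\label{lem:hardy}
	Let $B$ be a Brownian motion on $[0,1]$, let $0<x\leq1$, and put
	$A=\int_0^1(B(s)-\min B+x)^{-2}\ds$. Then $\E e^{A/64}\leq Cx^{-2}$.
\end{lem}
\begin{proof}
	For $j\in\N$ let $H_j=\{-jx<\min B\leq-(j-1)x\}$ and $X=B+(j+1)x$. On $H_j$ we have
	$x<X\leq2(B-\min B+x)$, and hence $A\leq4\int_0^1X(s)^{-2}\ds$. By It\^o's formula,
	\begin{align*}
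		\sqrt{X(t)}\,\exp\Big(\frac18\int_0^tX(s)^{-2}\ds\Big),
	\end{align*}
	stopped when $X$ hits $x$, is a positive local martingale. Therefore
	$\E(e^{A/32}1_{H_j})\leq\sqrt{j+1}$. Since $\prob(H_j)\leq e^{-(j-1)^2x^2/2}$, the
	Cauchy--Schwarz inequality yields
	\begin{align*}
		\E e^{A/64}\leq\sum_{j\geq1}(j+1)^{1/4}e^{-(j-1)^2x^2/4}\leq Cx^{-5/4}.
	\end{align*}
\end{proof}

\begin{lem}\label{lem:AQ}
	For admissible $\eta$ we have $\sum_Q\E e^{A_Q/64}\leq\eta^{-5d}$, where the sum is
	over all $\eta$-cubes.
\end{lem}
\begin{proof}
	Fix $Q$. The increments of $W$ along the $i$-th line are determined by the white
	noise on $[a_i,a_i+h]\times\prod_{j\neq i}[0,a_j]$. These $d$ slabs are disjoint up
	to null sets, so $A_{Q,1},\dots,A_{Q,d}$ are independent. If $v=0$, then $A_{Q,i}=0$.
	Otherwise, by scaling, $A_{Q,i}$ has the law of
	$\int_0^1(B(s)-\min B+\tau/\sqrt{vh})^{-2}\ds$, and $vh\leq1$.
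	There are at most $(4/h)^d$ cubes, so Lemma~\ref{lem:hardy} bounds the sum by
	$(C/(h\tau^2))^d$. Finally, $h\geq\eta^{9/5}$ and $\tau\geq\eta^{3/2}$.
\end{proof}

\subsection{Upper Bounds on $N(\eta)$}
We first show that the points of $S(\eta)$ stay away from the faces on which $W$ vanishes.

\begin{lem}\label{lem:vol}
	Let $D=[0,1]^d$ and $2^{-K/4}\leq\eta\leq d^{-c_2}$. With probability at least
	$1-\eta^{2d}$, all $t\in S(\eta)$ satisfy $\vol(t)\geq\eta^{1/20}$.
\end{lem}
\begin{proof}
	Put $b=\eta^{1/80}$. Let $q$ be the smallest power of two with $q\geq(25d)^2$, and let
	$m$ be the largest integer with $q^{-m}\geq4b$. Then $m\geq c\log(1/\eta)/\log d$.
	Consider the points $(q^{-k_1},\dots,q^{-k_d})\in G$ for which exactly two of the $k_j$
	are nonzero, and these two belong to $\{1,\dots,m\}$. There are $n\geq d^2m^2/4$ such
	points, and $W$ has a standard deviation of at least $4b$ at each of them.

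	The correlation between two of these values is $q^{-\|k-k'\|_1/2}$. The row sums of
	the correlation matrix are thus at most
	\begin{align*}
		\Big(\frac{1+q^{-1/2}}{1-q^{-1/2}}\Big)^d\leq1.1,
	\end{align*}
	and its eigenvalues lie in $[0.9,1.1]$. So the density of the standardized values is at
	most $(11/9)^{n/2}$ times the density of $n$ independent $\mathcal N(0,1.1)$ variables.
	If $M^*>-b$, then all standardized values exceed $-1/4$. Hence
	\begin{align*}
		\prob(M^*>-b)\leq\big(0.6\sqrt{11/9}\big)^n\leq e^{-d^2m^2/12}\leq\eta^{2d}/2.
	\end{align*}
	For the last step note that $d^2m^2\geq c\,c_2\,d^2\log(1/\eta)/\log d$.

	If $M^*\leq-b$, then $W\leq-b/2$ on $S(\eta)$. We apply Lemma~\ref{lem:sup} with
	$u=b^4=\eta^{1/20}$ and $x=b/4$. It shows that $W$ takes such a value on
	$\{\vol\leq u\}$ with probability at most $\exp(-b^{-2}/32)\leq\eta^{2d}/2$.
\end{proof}

The next lemma is the key to the dependence on the dimension.

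\begin{lem}\label{lem:N}
	Let $D=[0,1]^d$ and $2^{-K/4}\leq\eta\leq d^{-c_2}$. Then $\E N(\eta)\leq10$.
\end{lem}
\begin{proof}
	Put $\rho=h(\eta)/4$, $w=\rho/(2d)$, and $u=\eta^{1/20}$. Partition $\R^d$ into the
	cells $z+\rho(k+[0,1)^d)$, $k\in\Z^d$. For a cell $P$ let $P^w$ be its closed
	$w$-neighborhood with respect to $\ell_\infty$. If $z$ is uniform on $[0,\rho)^d$, then
	a given point lies on average in $(1+2w/\rho)^d\leq e$ of the sets $P^w$. We can
	therefore fix $z$ such that
	\begin{align}\label{eq:shift}
		\sum_P\prob(t^*\in P^w)\leq e.
	\end{align}
	At most $(2+1/\rho)^d\leq\eta^{-2d}$ cells meet $[0,1]^d$, and $N(\eta)$ is at most the
	number of cells that meet $S(\eta)$. Let $V$ be the event from Lemma~\ref{lem:vol}, and let
	$V_P$ be the event that $V$ occurs and $P$ meets $S(\eta)$. Then
	\begin{align}\label{eq:cells}
		\E N(\eta)\leq1+\sum_P\prob(V_P).
	\end{align}

	Fix $P=P_1\times\dots\times P_d$ and define
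	\begin{align*}
		\psi(t)=\frac{2\eta}{u}\,\vol(t)\sum_{i=1}^d\chi_i(t_i),\qquad
		\chi_i(s)=\min\big(1,\operatorname{dist}(s,P_i)/w\big).
	\end{align*}
	This function is nonnegative and vanishes on $P$. On $V_P$, the function $W+\psi$ has
	a value of at most $M^*+\eta$ on $P\cap G$. For $t\in G\setminus P^w$ we have
	$W(t)+\psi(t)>M^*+\eta$, since either $t\notin S(\eta)$ or $\psi(t)\geq2\eta$.
	Thus $V_P$ implies $W+\psi\in H$, where $H$ is the set of functions whose minimizers on
	$G$ all lie in $P^w$.

	The Cameron--Martin norm of $\psi$ is
	$\lambda=\|\partial_1\cdots\partial_d\psi\|_{L_2([0,1]^d)}$. Each summand of $\psi$ is a
	product of univariate functions, and $\|(s\chi_i(s))'\|_{L_2}\leq1+\sqrt{2/w}$. Hence
	\begin{align*}
		\lambda\leq\frac{2\eta}{u}\,d\,\big(1+\sqrt{2/w}\big)\leq10\,d^{3/2}\eta^{1/20}.
	\end{align*}
	The Cameron--Martin formula, see \cite{Lifshits}, states that
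	$\prob(W+\psi\in H)=\E(1_H(W)\,e^{Z-\lambda^2/2})$ with $Z\sim\mathcal N(0,\lambda^2)$.
	Distinguishing the cases $Z\leq1$ and $Z>1$, we obtain
	\begin{align*}
		\prob(V_P)\leq e\prob(W\in H)+\prob(Z+\lambda^2>1)
		\leq e\prob(t^*\in P^w)+e^{-1/(8\lambda^2)}.
	\end{align*}
	The last term is at most $\eta^{2d}$. Now \eqref{eq:shift} and \eqref{eq:cells} give
	$\E N(\eta)\leq e^2+2$.
\end{proof}

The following tail bound is needed only for Theorem~\ref{thm:fixed}.

\begin{lem}\label{lem:Ntail}
	Let $D=[1/2,1]^d$ and $2^{-K/4}\leq\eta\leq1/K$. If $K$ is sufficiently large in terms of
	$d$, then
	\begin{align*}
		\prob\big(W\in F_1,\ N(\eta)>(2K)^d\big)\leq2\cdot2^{-K}.
	\end{align*}
\end{lem}
\begin{proof}
	Put $\rho=h(\eta)/4$. On the event in question there is an $i$ such that the $i$-th
	coordinates of the points of $S(\eta)$ meet more than $2K$ of the intervals
	$[k\rho,(k+1)\rho)$. They then contain $K+1$ numbers with mutual distances greater than
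	$\rho$. Let $b\in\eta\Z$ satisfy $b\leq\min_DW<b+\eta$. By \eqref{eq:round} we have
	$W\leq b+3\eta$ on $S(\eta)$. By Lemma~\ref{lem:sup} we have $|b|\leq K$ except with
	probability $2^{-K}$.

	Now fix $i$ and $b$. Call $s$ a visit if $W(t)\leq b+3\eta$ for some $t\in G$ with
	$t_i=s$. Let $s_0$ be the first visit, and let $s_{j+1}$ be the first visit after
	$s_j+\rho$. These are stopping times for the filtration generated by
	$\{W(t):t_i\leq s\}$. Choose a point that witnesses the visit $s_j$. Along the line through
	this point in direction $i$, the sheet continues as a Brownian motion with variance
	parameter at least $2^{-d}$. The conditional probability that it stays above $b$ for a time
	$\rho$ is at most $3\eta\,(2^{-d}\rho)^{-1/2}\leq1/8$. Hence the probability that $s_K$
	exists and $\min_DW\geq b$ is at most $8^{-K}$. Summing over the at most $3dK/\eta$
	pairs $(i,b)$ completes the proof.
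\end{proof}

\subsection{Main Probabilistic Result}

\begin{cor}\label{cor:prob}
	Let $D=[0,1]^d$. Suppose that, for every $f\in F_*$, the set produced by the initial
	phase is localizing for its accuracy. Let $\nu_1$ be the total number of evaluations in
	the refinement steps when no cutoff is imposed. Then
	\begin{align*}
		\E(\nu_1\cdot1_{F_*})\leq C\,d\,\Lambda^2\log(4/\eps).
	\end{align*}
\end{cor}
\begin{proof}
	Consider the step that starts with accuracy $\eta$. The inequality $x\leq\log y+e^x/y$ gives
	\begin{align*}
		A_Q\leq320\,d\log(1/\eta)+64\,\eta^{5d}e^{A_Q/64}.
	\end{align*}
	On $F_*$ the step uses at most $N(\eta)$ cubes. By Proposition~\ref{prop:det} and
	Lemmas~\ref{lem:AQ} and~\ref{lem:N}, its expected cost on $F_*$ is at most
	$Cd\Lambda^2\log(1/\eta)$. The numbers $\log(1/\eta)$ grow by the factor $6/5$ in each step
	and stay below $\log(4/\eps)$. So their sum is at most $6\log(4/\eps)$.
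\end{proof}

%-------------------------------------------------------------------
\section{Proof of the Upper Bounds}\label{sec:upper}

Let $D=[0,1]^d$ and assume the hypothesis of Corollary~\ref{cor:prob}. Suppose that the
expected cost of the initial phase on $F_*$ is at most $n_0$, and put
\begin{align*}
	\bar n=n_0+Cd\Lambda^2\log(4/\eps)+1
\end{align*}
with the constant from that corollary. We use the cutoff $2^K\bar n$.
By Lemma~\ref{lem:fav} we have $\E\nu\leq5\bar n$. By Markov's inequality, the cutoff is
reached on $F_*$ with probability at most $2^{-K}$. So Proposition~\ref{prop:det} gives
$W(\hat t)-M\leq\eps/2$ except with probability $5\cdot2^{-K}$. We always have
$W(\hat t)-M\leq|M|$, and $(\E|M|^{2p})^{1/(2p)}\leq Cd\sqrt p$ by Lemma~\ref{lem:sup}.
The Cauchy--Schwarz inequality yields
\begin{align}\label{eq:error}
	\big(\E(W(\hat t)-M)^p\big)^{1/p}\leq\eps/2+Cd\sqrt p\,\big(5\cdot2^{-K}\big)^{1/(2p)}\leq\eps,
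\end{align}
if $c_0$ is large. Consequently,
\begin{align}\label{eq:total}
	n_p(\eps,d)\leq5n_0+Cd\Lambda^2L.
\end{align}
It remains to specify the initial phases.

\subsection{Upper Bound in Theorem~\ref{thm:main}}
Fix $d$ and $p$ and let $\eps\to0$. Then $K\sim c_0pL$ and $\Lambda^2\sim c_1K$. Put
\begin{align*}
	m_0=\lceil1.95\log_2K\rceil,\quad\eta_0=K^{-0.47},\qquad
	m_1=\lceil2.8\log_2K\rceil,\quad\eta_1=K^{-0.89}.
\end{align*}
By Lemma~\ref{lem:sigma}, the numbers $\Gamma\sigma_{m_0,d}$ and $\Gamma\sigma_{m_1,d}$ are at
most $K^{-0.475+o(1)}$ and $K^{-0.9+o(1)}$, respectively. For small $\eps$ they are thus
at most $\eta_0/4$ and $\eta_1/4$.

The initial phase first computes $T_0=\sel(U_{m_0,d}f,\eta_0)$. It then lets $g$ be equal to
$U_{m_1,d}f$ on the cubes of $\cQ(T_0,\eta_0)$ and equal to $\infty$ elsewhere, and it returns
$(\sel(g,\eta_1),\eta_1)$. By Lemma~\ref{lem:sel}, these two sets are $\eta_0$- and
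$\eta_1$-localizing for $f\in F_*$. Condition \eqref{eq:small} holds for small $\eps$, because
$\Gamma\eta_1^{3/5}=O(K^{-0.034})$.

By Lemma~\ref{lem:grid-cost}, the first interpolant costs $K^{1.95+o(1)}$ evaluations.
Since $h(\eta_0)\leq2K^{-0.846}$, the second one costs at most $K^{1.954+o(1)}$ evaluations per
cube. By Lemma~\ref{lem:N}, the expected number of cubes on $F_*$ is at most $10$. Hence we may
take $n_0=o(L^2)$, and \eqref{eq:total} gives $n_p(\eps,d)\leq CpdL^2$ for small $\eps$.\qed

\subsection{Upper Bound in Theorem~\ref{thm:dim}}
Since $\Gamma\leq(dK)^C$, there is an absolute constant $c_3$ such that $\eta_1=(dK)^{-c_3}$
satisfies \eqref{eq:small}. Let $r$ be the smallest positive integer with
$\Gamma\,2^{(1-r)/2}\leq\eta_1/4$, and let $m=2\lceil r\log_2(8d)\rceil$. Then
$r\leq C\log(dK)$, and $\sigma_{m,r}^2\leq2^{1-r}$ by Lemma~\ref{lem:sigma}.

The initial phase returns $(\sel(U_{m,r}f,\eta_1),\eta_1)$. This set is $\eta_1$-localizing for
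$f\in F_*$ by Lemma~\ref{lem:sel}. By Lemma~\ref{lem:grid-cost} we may take
\begin{align*}
	n_0=2^{3m/2}(12d)^r\leq d^{Cr}\leq(dK)^{C\log d}.
\end{align*}
Since $K\leq(pdL)^C$, the claim follows from \eqref{eq:total}.\qed

\subsection{Proof of Theorem~\ref{thm:fixed}}
In this proof the constants in the $O$-notation depend on $d$ and $p$. Let
$\eps=\exp(-\gamma n^{1/(2d+3)})$, with $\gamma$ so small that $K^{2d+3}\leq n$ for large $n$.
For each $k\in\{0,\dots,K-1\}^d$, the field
\begin{align*}
	W_k(t)=2^{\|k\|_1/2}\,W(2^{-k_1}t_1,\dots,2^{-k_d}t_d),\qquad t\in[0,1]^d,
\end{align*}
is a Brownian sheet. We apply the algorithm with $D=[1/2,1]^d$ to each $W_k$. The initial phase
returns $(\sel(U_{m,d}W_k,1/K),1/K)$ with $m=\lceil3.5\log_2K\rceil$. For large $K$ it costs at
most $K^4$ evaluations, \eqref{eq:small} holds, and the set is $1/K$-localizing if $W_k\in F_*$.
We transform the $K^d$ results back and return the one with the smallest value of $W$. If the
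total number of evaluations is about to exceed $n$, we return $0$.

Each run has $O(\log K)$ refinement steps. By Lemmas~\ref{lem:fav}, \ref{lem:AQ},
and~\ref{lem:Ntail}, the following holds except with probability $O(K^{d+1}2^{-K})$. All $W_k$
belong to $F_*$, and in each step of each run we have $N(\eta)\leq(2K)^d$ and $\max_QA_Q=O(K)$.
On this event, Proposition~\ref{prop:det} bounds the total cost by $O(K^{2d+2}\log K)$, which is
less than $n$ for large $n$.

On the same event the error is at most $\eps/2$. If $W$ has a minimizer in $[2^{-K},1]^d$, this
follows from Proposition~\ref{prop:det} for the corresponding $W_k$. Otherwise
$|M|\leq\Lambda2^{-K/2}\leq\eps/2$, because $W\in F_1$. We conclude as in \eqref{eq:error}.\qed

%-------------------------------------------------------------------
\section{Proof of the Lower Bounds}\label{sec:lower}

Consider an algorithm with $L_p$ error at most $\eps$ and $\E\nu<\infty$ that evaluates
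adaptively chosen continuous linear functionals. We add the evaluation of $W(\hat t)$, and we let
$\fA$ be the $\sigma$-algebra generated by the $\nu+1$ observations. Given $\fA$, the field $W$ is
Gaussian, and its covariance is the same as if the functionals that were used had been fixed in
advance, see \cite[Chap.~6]{TWW}. Let $\mu(x)$ and $\sigma(x)$ denote the conditional mean and
standard deviation of $W(x)$.

\begin{lem}\label{lem:lower}
	\begin{enumerate}
		\item[(i)] For given observations, let $Z_1,\dots,Z_k$ be linear combinations of values of
		$W$ that are independent and standard normal under the unconditional law. If $k\geq2(\nu+1)$,
		then one of them has a conditional variance of at least $1/2$.
		\item[(ii)] Let $b,y>0$. Suppose that on an event in $\fA$ of probability at least $1/5$ there is
		an $\fA$-measurable point $x$ with $\sigma(x)\geq b$ and $\mu(x)-W(\hat t)\leq y\,\sigma(x)$. Then
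		\begin{align*}
			\eps^p\geq\frac{b^p}{15}\,e^{-(y+2)^2/2}.
		\end{align*}
	\end{enumerate}
\end{lem}
\begin{proof}
	(i) The conditional variance of $Z_j$ is $1-\|\Pi Z_j\|_2^2$, where $\Pi$ is an orthogonal
	projection of rank at most $\nu+1$. Moreover, $\sum_j\|\Pi Z_j\|_2^2\leq\nu+1$.

	(ii) On the given event we have $W(x)\leq\mu(x)-(y+1)\sigma(x)$ with a conditional probability of
	at least $e^{-(y+2)^2/2}/3$. In this case $W(\hat t)-M\geq W(\hat t)-W(x)\geq b$.
\end{proof}

\subsection{Lower Bound in Theorem~\ref{thm:main}}
Fix $d$ and $p$, and let $\eps$ be small.

\emph{Step 1: the output lies in the interior.} Almost surely $M<0$, so the minimum is not attained
on a face $\{t_i=0\}$. Condition on the values of $W$ on a face $\{t_i=1\}$, and suppose that their
minimum is negative. The field $W(t)-t_iW(t[i,1])$ is independent of these values. So along the line
in direction $i$ through a minimizer of the face, $W$ is a nondegenerate Brownian bridge, which almost
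surely falls below its terminal value. Hence the minimum over the boundary of the cube exceeds $M$
almost surely. By continuity there is $\beta=\beta(d)>0$ such that, with probability at least $0.95$,
we have $W>M+\beta$ outside $[\beta,1-\beta]^d$. For $\eps\leq\beta/20$ it follows that
\begin{align}\label{eq:interior}
	\prob\big(\hat t\in[\beta,1-\beta]^d\big)\geq0.9.
\end{align}

\emph{Step 2: around every point, many scales are flat.} Put $q=\lfloor L/4\rfloor$ and
$\rho=4^{-3q}$. We may assume $4^{-q}\leq\beta/2$. For $a\in\rho\Z^d\cap[\beta/2,1-\beta]^d$ let
$v_i=\prod_{j\neq i}a_j$. As in the proof of Lemma~\ref{lem:AQ}, the processes
\begin{align*}
	B_i(s)=v_i^{-1/2}\big(W(a[i,a_i+s])-W(a)\big),\qquad0\leq s\leq\beta,
\end{align*}
are independent Brownian motions. Define
\begin{align*}
	O_{i,k}(a)=2^k\max_{0\leq s\leq4^{-k}}|B_i(s)|,\qquad
	O=\max_a\sum_{i=1}^d\sum_{k=q+1}^{2q}O_{i,k}(a).
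\end{align*}
For fixed $a$, the variables
\begin{align*}
	\xi_{i,j}=2^j\max_{4^{-j-1}\leq s\leq4^{-j}}|B_i(s)-B_i(4^{-j-1})|,\qquad j>q,
\end{align*}
are independent copies of a variable $\xi$ with $\E e^\xi<\infty$, and
$O_{i,k}(a)\leq\sum_{j\geq k}2^{k-j}\xi_{i,j}$. Hence $\sum_kO_{i,k}(a)\leq\sum_j\alpha_j\xi_{i,j}$
with $0\leq\alpha_j\leq2$ and $\sum_j\alpha_j=2q$. Jensen's inequality gives
\begin{align*}
	\E\exp\Big(\frac12\sum_{i,k}O_{i,k}(a)\Big)\leq(\E e^\xi)^{dq}.
\end{align*}
There are at most $64^{dq}$ points $a$. Therefore $\E O\leq c_4\,dq$ with an absolute constant $c_4$.

Let $\Omega$ be the maximum of $|W(s)-W(t)|$ over $\|s-t\|_\infty\leq\rho$. By the
Kolmogorov--Chentsov theorem, $\E\Omega=O(\rho^{2/5})=o(4^{-q})$. Together with \eqref{eq:interior},
Markov's inequality shows that the following conditions hold simultaneously with probability at
least $1/5$:
\begin{align*}
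	\hat t\in[\beta,1-\beta]^d,\quad\E(O\mid\fA)\leq10c_4dq,\quad
	\E(\Omega\mid\fA)\leq(\beta/2)^{d/2}4^{-q},\quad\nu\leq2\E\nu.
\end{align*}
We work on this event, and we obtain $a$ by rounding $\hat t$ down to $\rho\Z^d$. At least $dq/2$ of
the pairs $(i,k)$ satisfy $\E(O_{i,k}(a)\mid\fA)\leq20c_4$, and we call these pairs flat. For a flat
pair,
\begin{align}\label{eq:flat}
	\mu(a[i,a_i+s])-W(\hat t)\leq(20c_4+1)\sqrt{v_i}\,2^{-k},\qquad0\leq s\leq4^{-k}.
\end{align}

\emph{Step 3: counting dimensions.} Let $R=\lfloor c_5pL\rfloor$ with a small absolute constant $c_5$.
For each flat pair divide $[4^{-k}/2,4^{-k}]$ into $R$ equal parts. The standardized increments of the
$B_i$ over these parts are at least $dqR/2$ independent standard normal variables. Assume that
\begin{align}\label{eq:few}
	2\E\nu+1\leq dqR/4.
\end{align}
By Lemma~\ref{lem:lower}(i), one of the increments retains half of its variance. One of the two
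corresponding points $x$ of the cube then satisfies
\begin{align*}
	\sigma(x)\geq\frac{\sqrt{v_i}\,2^{-k}}{4\sqrt R}\geq b:=\frac{(\beta/2)^{d/2}4^{-q}}{4\sqrt R}.
\end{align*}
By \eqref{eq:flat}, Lemma~\ref{lem:lower}(ii) applies with $y=4(20c_4+1)\sqrt R$. We choose $c_5$ such
that $(y+2)^2\leq pL$ for large $L$. Since $4^{-q}\geq\eps^{0.35}$, we obtain
\begin{align*}
	\eps^p\geq\frac1{15}\Big(\frac{(\beta/2)^{d/2}}{4\sqrt R}\Big)^p\eps^{0.85p},
\end{align*}
which is false for small $\eps$. So \eqref{eq:few} fails, and $\E\nu\geq c\,pdL^2$.\qed

\subsection{Lower Bound in Theorem~\ref{thm:dim}}
It suffices to consider $p=1$. Let $d^2\leq L\leq e^{\sqrt d}$ and $r=\lfloor(\log L)/6\rfloor$. For each
set of $r$ coordinates, apply the functional $\varphi\mapsto2\varphi(1/2)-\varphi(1)$ to $W$ in these
coordinates, and set the other coordinates equal to $1$. The results are the integrals of distinct product
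Haar functions against the white noise. They form $\binom dr$ independent standard normal variables.
Each of them is a linear combination of values of $W$ on $\{1/2,1\}^d$, with coefficients whose absolute
values sum to $3^r$.

By Lemma~\ref{lem:sup} and Markov's inequality, with probability at least $1/4$ we have both
$\nu\leq2\E\nu$ and $\E(\|W\|_\infty\mid\fA)\leq C\sqrt{d\log d}$. Assume that
$2\E\nu+1\leq\frac12\binom dr$. By Lemma~\ref{lem:lower}(i), on this event some $x\in\{1/2,1\}^d$ has
$\sigma(x)\geq3^{-r}/\sqrt2$. Moreover, $\mu(x)-W(\hat t)\leq C\sqrt{d\log d}$. Thus
Lemma~\ref{lem:lower}(ii) gives
\begin{align*}
	L\leq C\,9^r\,d\log d\leq C\,L^{0.37}\,L^{1/2}\log L,
\end{align*}
which is false if $d_0$ is large. Since $r\leq\sqrt d$, we conclude that
\begin{align*}
	2\E\nu+1>\frac12\binom dr\geq\frac12\Big(\frac dr\Big)^r\geq\frac12\,d^{r/2}.
\end{align*}
As $\log L\geq\frac23\log(dL)$, this yields $\E\nu\geq(dL)^{c\log d}$ and completes the proof of
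Theorem~\ref{thm:dim}.\qed

%-------------------------------------------------------------------
\end{document}
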